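\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\W}[1]{{\wedge}^{#1}}

\begin{document}

\title[Secant varieties of Grassmannians of planes]
{Secant varieties of Grassmannians of planes by projection from a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Gr(2,n)$ be the Grassmannian of planes in $\PP^n$, in its Pl\"ucker
embedding. For $n\ge 9$, Abo, Ottaviani and Peterson proved that its $s$-th
secant variety has the expected dimension for all $s$ outside an explicit
interval of length about $\frac n3$. Their proof uses three nested inductions,
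whose initial cases are checked by computer. We give a proof by elementary
linear algebra which uses a single reduction, projection from a line, and no
computer. It also shortens the interval to length about $\frac n9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a projective variety. Its {\it $s$-secant variety}
$\sigma_s(X)$ is the smallest closed subvariety containing every linear space
spanned by $s$ points of $X$. A count of parameters gives
$\dim\sigma_s(X)\le\min\{s(\dim X+1)-1,N\}$, and the right hand side is called
the {\it expected dimension}.

We consider the Grassmannian $Gr(2,n)\subset\PP(\W3\mathbb C^{n+1})$, which has
dimension $3n-6$. The least $s$ for which $\sigma_s(Gr(2,n))$ fills the ambient
space is the {\it typical rank} $\underline R(2,n)$, that is, the number of
decomposable summands needed to write a general trivector. The parameter count
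shows that
\begin{equation}\label{count}
\underline R(2,n)\ge\frac{1}{3n-5}\binom{n+1}{3}
=\frac{n^2}{18}+\frac{5n}{54}+O(1).
\end{equation}
The varieties $\sigma_3(Gr(2,6))$ and $\sigma_4(Gr(2,8))$ are smaller than
expected (see \cite{CGG}), and a conjecture of Baur, Draisma and de Graaf
\cite{BDG} predicts no other exception among Grassmannians of planes. Abo,
Ottaviani and Peterson proved the following theorem, which together with
\eqref{count} gives $\underline R(2,n)\sim\frac{n^2}{18}$.

\begin{theorem}[\cite{AOP2}]\label{aop}
For $n\ge 9$ put
\[
s_1(n)=\left\lfloor\frac{n^2}{18}-\frac{2n}{27}+\frac{170}{81}\right\rfloor,
\qquad
s_2(n)=\left\lceil\frac{n^2}{18}+\frac{7n}{27}-\frac{73}{81}\right\rceil .
\]
The variety $\sigma_s(Gr(2,n))$ has the expected dimension if $s\le s_1(n)$,
and it fills the ambient space if $s\ge s_2(n)$.
\end{theorem}

This is Theorem 4.5 of the arXiv version of \cite{AOP2}. It implies the form
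given there as Theorem 1.5, in which each bound is split into two separately
rounded terms. The original proof, modeled on the treatment of cubics in
\cite{BO}, specializes points to one, two and three subgrassmannians defined by
subspaces of codimension six. This leads to three nested inductions. They rest
on Macaulay2 computations, for $n$ as large as $17$, and on the computations of
McGillivray \cite{McG}.

More recently, Blomenhofer and Casarotti \cite{BC} found a short argument which
applies to any invariant variety in an irreducible representation. For
$Gr(2,n)$ it covers the values of $s$ at distance at least $3n-5$ from the
quotient in \eqref{count}. This recovers the asymptotics of the typical rank,
but not Theorem~\ref{aop}, where the distance is about $\frac n6$.

The goal of this paper is to prove Theorem~\ref{aop} by hand, for every
$n\ge 9$, quoting only Terracini's lemma. Apart from three pairs $(n,s)$, which
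we treat by the same method, it is contained in the following statement.

\begin{theorem}\label{main}
Let $n\ge 9$.
\begin{itemize}
\item[(i)] If $s\le\frac{n(n+1)}{18}$, with strict inequality when $9$ divides
$n+1$, then $\sigma_s(Gr(2,n))$ has dimension $s(3n-5)-1$.
\item[(ii)] If $s>\frac{(n+1)(n+2)}{18}$, then $\sigma_s(Gr(2,n))$ fills the
ambient space.
\end{itemize}
\end{theorem}

The idea is to make some of the $s$ planes meet a fixed line, and to project
from that line. These planes become lines in $\PP^{n-2}$, so we carry both
planes and lines through the induction. The kernel of the projection on
trivectors has a filtration in whose graded pieces the necessary ranks can be
read off from a basis. Splitting a problem by specialization is the principle
of the Horace method \cite{H}. Adding linear subspaces of the variety to the
tangent spaces, in order to close an induction, is an idea taken from the work
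on Segre varieties in \cite{L,AOP1}.

Section 2 fixes the notation, and Section 3 contains the reduction. We apply it
to the initial cases in Section 4, and prove both theorems in Section 5.

\section{Notation and definitions}

We work over an algebraically closed field of characteristic zero. Let $V$ be a
vector space of dimension $m=n+1\ge 3$. A {\it line} is a subspace of $V$ of
dimension two, and a {\it plane} is a subspace of dimension three. For a line or
a plane $E$, put
\[
T(E)=(\W2E)\wedge V\subset\W3V .
\]
This space has dimension $m-2$ if $E$ is a line. If $E$ is a plane, it has
dimension $3m-8$ and is the affine tangent space to $Gr(2,n)$ at $E$.

\begin{lemma}[Terracini's lemma, see \cite{Z}]\label{terracini}
If $E_1,\dots,E_s$ are general planes, then
$\dim\sigma_s(Gr(2,n))+1=\dim\,(T(E_1)+\dots+T(E_s))$.
\end{lemma}

\begin{definition}
Consider the spaces $T(E)$ attached to $s$ general planes and $q$ general lines
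in $V$. We write $I(m;s,q)$ for the statement that they are linearly
independent, and $F(m;s,q)$ for the statement that their sum is $\W3V$.
\end{definition}

By semicontinuity, either statement can be checked on one configuration. The
statement $I$ is preserved by deleting planes or lines, and $F$ is preserved by
adding them. For a plane $E$, the space $T(E)$ is the sum of the spaces attached
to the three sides of a triangle in $E$. Hence
\begin{equation}\label{merge}
F(m;s,q+1)\ \Longrightarrow\ F(m;s+1,q)\ \Longrightarrow\ F(m;s,q+3).
\end{equation}

\section{The inductive step, from $n-2$ to $n$}

Throughout this section $m\ge 5$. We fix integers $k,l\ge 0$ with
$2k+l\le m-2$, and we put
\begin{equation}\label{numbers}
u=m-2,\qquad t=2k+l,\qquad \rho=u-t,\qquad d_i=t+2i-1\quad(1\le i\le\rho).
\end{equation}
Choose a decomposition
\[
V=C\oplus P_1\oplus\dots\oplus P_{k+l}\oplus\langle r_1,\dots,r_\rho\rangle ,
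\]
where $C,P_1,\dots,P_k$ have dimension two and the other $P_j$ have dimension
one. Choose pairwise non-proportional vectors $c_j\in C\setminus\{0\}$. The
spaces $E_j=\langle c_j\rangle\oplus P_j$ are $k$ planes and $l$ lines meeting
the line $C$. We call them {\it special}.

Let $\pi$ denote the projection $V\to V/C$, and also the induced map in the
exact sequence
\[
0\to B\to\W3V\xrightarrow{\ \pi\ }\W3(V/C)\to 0,
\qquad B=C\wedge(\W2V),\qquad \dim B=u^2 .
\]
Let $S_j=T(E_j)\cap B$ and $S=\sum_jS_j$. To describe $B/S$, put
\[
V_i=C\oplus\bigoplus_jP_j\oplus\langle r_1,\dots,r_i\rangle,\qquad
B_i=S+C\wedge(\W2V_i)\qquad(0\le i\le\rho),
\]
and let $M_i=(C\wedge V_{i-1})/\sum_j c_j\wedge P_j$ for $1\le i\le\rho$. Then
$B_\rho=B$, and $M_i$ has dimension $1+2(t+i-1)-t=d_i$.

\begin{lemma}\label{filtration}
The sum $S=\sum_jS_j$ is direct, $B_0=S$, and multiplication by $r_i$ induces an
isomorphism $M_i\to B_i/B_{i-1}$.
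\end{lemma}

\begin{proof}
The space $S$ contains $c_j\wedge P_j\wedge V$ and $C\wedge(\W2P_j)$. It
therefore contains $(\W2C)\wedge P_j$. It also contains
$C\wedge P_j\wedge P_{j'}$ for $j\ne j'$, because $C=\langle c_j,c_{j'}\rangle$.
Thus $B_0=S$. The map $M_i\to B_i/B_{i-1}$ is well defined since
$c_j\wedge P_j\wedge r_i\subset S$, and it is surjective by the definition of
$B_i$.

If $E_j$ is a line, then $S_j=T(E_j)$ has dimension $u$. If $E_j$ is a plane,
then $\pi(T(E_j))=T(\pi P_j)$, so $\dim S_j=(3u-2)-(u-2)=2u$. Hence
\[
u^2=\dim S+\sum_i\dim B_i/B_{i-1}\le\sum_j\dim S_j+\sum_id_i=tu+\rho u=u^2 .
\]
Equality holds, which proves the remaining assertions.
\end{proof}

\begin{lemma}\label{pairing}
For any $w\ge 0$ and general $x_1,\dots,x_w\in V_{i-1}$, the map
$C^{\oplus w}\to M_i$ given by $(\gamma_\nu)\mapsto\sum\gamma_\nu\wedge x_\nu$
has rank $\min\{2w,d_i\}$.
\end{lemma}

\begin{proof}
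List bases of $P_1,P_2,\dots$ consecutively as $p_1,\dots,p_t$, and choose a
non-zero $p_{t+1}\in C$ proportional to no $c_j$. Then $M_i$ is the direct sum
of the two-dimensional spaces $C\wedge r_1,\dots,C\wedge r_{i-1}$ and the
one-dimensional images $L_\nu$ of $C\wedge p_\nu$, for $1\le\nu\le t+1$. The
kernel of $C\to L_\nu$ is $\langle c_j\rangle$ if $p_\nu\in P_j$, and
$\langle p_{t+1}\rangle$ if $\nu=t+1$. When the kernels for $\nu$ and $\nu'$
differ, $C\wedge(p_\nu+p_{\nu'})$ maps onto $L_\nu\oplus L_{\nu'}$.

For $\nu\le\lfloor\frac{t+1}2\rfloor$, pair $\nu$ with
$\nu'=\nu+\lceil\frac{t+1}2\rceil$. The two kernels differ, since
$\nu'-\nu\ge 2$ or $\nu'=t+1$. Now list the vectors $r_1,\dots,r_{i-1}$, then
the sums $p_\nu+p_{\nu'}$, then the unpaired $p_\nu$ if there is one, and then
zeros. The first $w$ vectors of this list give the required rank.
\end{proof}

We now add $a$ general planes and $b$ general lines, which we call {\it free}. A
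free plane spanned by $x,y,z$ gives the bivectors $x\wedge y$, $x\wedge z$,
$y\wedge z$, and a free line spanned by $x,y$ gives $x\wedge y$. Call all these
bivectors $\omega_1,\dots,\omega_{3a+b}$, and define
\[
\mu\colon C^{\oplus(3a+b)}\to B/S,\qquad
(\gamma_\nu)\mapsto\sum\gamma_\nu\wedge\omega_\nu .
\]
The definition makes sense for arbitrary vectors $x,y,z,\dots$, even dependent
ones. Any such choice gives a lower bound for the rank of the general $\mu$.

\begin{proposition}\label{step}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] If $\mu$ is injective, then $I(m-2;a,b+k)$ implies $I(m;a+k,b+l)$.
\item[(ii)] If $\mu$ is surjective, then $F(m-2;a,b+k)$ implies $F(m;a+k,b+l)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $E$ is free, then $E\cap C=0$ and $\pi$ maps $T(E)$ onto $T(\pi E)$. The
kernel has dimension $6$ for a plane and $2$ for a line, so it equals
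$C\wedge(\W2E)$. For a special plane $\pi(T(E_j))=T(\pi P_j)$, and for a special
line $\pi(T(E_j))=0$. Since $2k\le u$, an element of $GL(V/C)$ carries $k$
general lines to $\pi P_1,\dots,\pi P_k$. So the hypothesis in dimension $m-2$
applies to the projected configuration of $a$ planes and $b+k$ lines.

(i) Suppose that $\sum_E\tau_E=0$ with $\tau_E\in T(E)$, where $E$ runs over all
the free and special subspaces. Applying $\pi$, we find that every $\tau_E$ lies
in $B$. Reducing modulo $S$ and using the injectivity of $\mu$, we get
$\tau_E=0$ for free $E$. The other terms vanish because $\sum S_j$ is direct.

(ii) The sum of the $T(E)$ contains $S$, hence contains $B$ by the surjectivity
of $\mu$. It also maps onto $\W3(V/C)$.
\end{proof}

To control $\mu$, we share the bivectors $\omega_\nu$ among the graded pieces
$M_i$.

\begin{definition}
A {\it distribution} of planes and lines over the levels $0,1,\dots,\rho$ gives
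each line weight $1$ at one level, and gives each plane weight $2$ at one level
and weight $1$ at a strictly lower level. The {\it load} $w_i$ is the total
weight at level $i$.
\end{definition}

\begin{lemma}\label{levels}
Suppose that the free planes and lines have a distribution with loads
$w_0,\dots,w_\rho$.
\begin{itemize}
\item[(i)] If $w_0=0$ and $2w_i\le d_i$ for all $i\ge 1$, then $\mu$ is
injective.
\item[(ii)] If $2w_i\ge d_i$ for all $i\ge 1$, then $\mu$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
We prove by induction on $i$ the same statement for distributions over
$0,\dots,i$, for general vectors in $V_i$, and with target $B_i/S$. For $i=0$
the target is zero, and in case (i) so is the source.

Let $i\ge 1$. Specialize each plane with weight at level $i$ to a triple
$(r_i,x,y)$, and each line at level $i$ to a pair $(r_i,x)$. Take all vectors
other than $r_i$ to be general in $V_{i-1}$. The bivector $x\wedge y$ of such a
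plane can be regarded as coming from a line, placed at the lower level of the
plane. So the summands of $\mu$ which do not involve $r_i$ map to $B_{i-1}/S$,
and the induction hypothesis applies to them. The other $w_i$ summands map to
$B_i/B_{i-1}\simeq M_i$ as in Lemma~\ref{pairing}, up to sign. Thus $\mu$ is
block triangular, and both diagonal blocks are injective (resp.\ surjective).
\end{proof}

Distributions can be found greedily.

\begin{lemma}\label{greedy}
Let $w_1,\dots,w_\rho$ be positive integers with sum $3a+b$, such that
$2\le w_i\le 2w_{i-1}$ for $i\ge 2$. Suppose that
$a\le\sum_{i\ge 2}\lfloor w_i/2\rfloor$, and that $b>0$ or $w_\rho$ is even.
Then $a$ planes and $b$ lines have a distribution with loads
$0,w_1,\dots,w_\rho$.
\end{lemma}

\begin{proof}
This is clear if $a=0$, and in particular if $\rho=1$. Otherwise put
$\alpha=\min\{a,\lfloor w_\rho/2\rfloor\}\ge 1$ and $\beta=w_\rho-2\alpha$. We
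have $\beta\le b$. Indeed, if $\alpha=\lfloor w_\rho/2\rfloor$ this follows from
the last hypothesis, and if $\alpha=a$ then
$b-\beta=\sum_{i<\rho}w_i-a\ge w_{\rho-1}-w_\rho/2\ge 0$. Fill level $\rho$ with
$\alpha$ planes and $\beta$ lines, and treat the unused weight of each of these
planes as a line. There remain $a-\alpha$ planes and $b-\beta+\alpha>0$ lines.
They satisfy the hypotheses for $w_1,\dots,w_{\rho-1}$, and we conclude by
induction.
\end{proof}

If $\rho\ge 3$ and $w_1<\dots<w_\rho$ are consecutive positive integers, then
\begin{equation}\label{room}
3\sum_{i\ge 2}\lfloor w_i/2\rfloor\ge\sum_{i\ge 1}w_i .
\end{equation}
This is because $3(\lfloor w_2/2\rfloor+\lfloor w_3/2\rfloor)=3w_2=w_1+w_2+w_3$,
and $3\lfloor w/2\rfloor\ge w$ for every $w\ge 2$.

\section{The initial cases}

In this section we use the reduction to settle the small cases needed later.
The statement $I(4;0,1)$ is trivial. The lines $\langle e_1,e_2\rangle$,
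$\langle e_3,e_4\rangle$ prove $F(4;0,2)$, and the subspaces
$\langle e_1,e_2,e_3\rangle$, $\langle e_4,e_5\rangle$ prove $I(5;1,1)$ and
$F(5;1,1)$. Here the $e_i$ form a basis of $V$.

\begin{proposition}\label{initial}
The statements in the first column of the following table hold.
\[
\begin{array}{l|c|c|c|c|l}
&(k,l)&(a,b)&d_1,\dots,d_\rho&w_1,\dots,w_\rho&\textrm{reduces to}\\ \hline
I(6;1,2)  &(1,2)&(0,0)&-      &-    &I(4;0,1)\\
I(7;2,1)  &(1,1)&(1,0)&4,6    &1,2  &I(5;1,1)\\
I(9;2,6)  &(0,5)&(2,1)&6,8    &3,4  &I(7;2,1)\\
I(11;5,4) &(3,1)&(2,3)&8,10   &4,5  &I(9;2,6)\\
I(13;9,0) &(4,0)&(5,0)&9,11,13&4,5,6&I(11;5,4)\\ \hline
F(7;1,5)  &(1,2)&(0,3)&5      &3    &F(5;0,4)\\
F(9;4,3)  &(3,1)&(1,2)&-      &-    &F(7;1,5)\\
F(11;7,1) &(3,1)&(4,0)&8,10   &4,8  &F(9;4,3)\\ \hline
F(6;0,5)  &(0,3)&(0,2)&4      &2    &F(4;0,2)\\
F(8;2,4)  &(2,1)&(0,3)&6      &3    &F(6;0,5)\\
F(10;6,0) &(4,0)&(2,0)&-      &-    &F(8;2,4)\\
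F(10;4,4) &(2,2)&(2,2)&7,9    &\textrm{see below}&F(8;2,4)\\
F(12;8,0) &(4,0)&(4,0)&9,11   &5,6  &F(10;4,4)\\
F(14;12,0)&(5,0)&(7,0)&11,13  &7,14 &F(12;7,5)
\end{array}
\]
\end{proposition}

\begin{proof}
Each row is an application of Proposition~\ref{step}. Note that, by
\eqref{merge}, $F(5;0,4)$ follows from $F(5;1,1)$ and $F(12;7,5)$ follows from
$F(12;8,0)$. A dash means that $\rho=0$, so that $B=S$ and the condition on
$\mu$ is trivial. Where loads are listed, the condition follows from
Lemma~\ref{levels}. These loads are realized by Lemma~\ref{greedy}, except for
$F(12;8,0)$, where we put three planes at levels $2,1$ and one at levels $1,0$.

For $F(10;4,4)$ we check directly that $\mu$ is surjective. Take
$p_1,\dots,p_7$ as in the proof of Lemma~\ref{pairing}, so that
$P_1=\langle p_1,p_2\rangle$, $P_2=\langle p_3,p_4\rangle$ and $p_7\in C$. The
space $B/S$ is spanned by $C\wedge r_1\wedge r_2$ and the fourteen spaces
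$C\wedge p_\nu\wedge r_i$. Put $x=p_1+p_3$, $y=p_2+p_4$, $z=p_5+p_6$, and
specialize the free planes and lines to
\[
\langle r_1,r_2,x\rangle,\quad\langle r_1+z,r_2,y\rangle,\quad
\langle r_1,p_5+p_7\rangle,\quad\langle r_1+p_7,r_2+p_6\rangle .
\]
Since $C\wedge(\W2V_0)\subset S$, the image of $\mu$ contains the class of
$C\wedge\omega$ for $\omega=r_1\wedge r_2$ and for $\omega$ in the list
\[
x\wedge r_1,\quad x\wedge r_2,\quad y\wedge r_1,\quad y\wedge r_2,\quad
z\wedge r_2,\quad(p_5+p_7)\wedge r_1,\quad p_7\wedge r_2-p_6\wedge r_1 .
\]
Each of these seven bivectors has two terms $\pm p_\nu\wedge r_i$, which are
killed modulo $S$ by non-proportional vectors of $C$. So the image contains both
of the corresponding spaces $C\wedge p_\nu\wedge r_i$. All fourteen spaces occur
in this way.
\end{proof}

\section{The non-defective cases}

In this section we iterate Proposition~\ref{step}. It reduces $(m;s,q)$ to
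$(m-2;s-k,q-l+k)$, and so it lowers $3s+q$ by $t$. The free planes and lines
satisfy $3a+b=3s+q-t-k$. Put
\[
f(m)=\left\lfloor\frac{m(m-1)}6\right\rfloor .
\]
The fractional part removed is $\frac13$ if $m\equiv 2\pmod 3$, and zero
otherwise. It follows that
\begin{equation}\label{difference}
f(u+2)-f(u)=\lceil 2u/3\rceil .
\end{equation}

\begin{proposition}\label{independent}
Let $m\ge 6$ and $3s+q=f(m)$. Then $I(m;s,q)$ holds in each of the following
cases:
\begin{itemize}
\item[(A)] $m=3\rho+2$ and $0\le q\le 2\rho$;
\item[(B)] $m=3\rho+3$ and $1\le q\le\rho+2$;
\item[(C)] $m=3\rho+4$ and $0\le q\le\rho+2$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction from $m-2$ to $m$. For $m=6,7$ the statements are $I(6;1,2)$
and $I(7;2,1)$, which are in Proposition~\ref{initial}. Let $m\ge 8$, so that
$\rho\ge 2$. Take $t=u-\rho=\lceil 2u/3\rceil$, which is $2\rho$, $2\rho+1$,
$2\rho+2$ in the three cases. Let $l\le q$ be the largest integer of the same
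parity as $t$ such that $l\le t-2$ in cases (A) and (B), and $l\le 2$ in case
(C). Then $l\ge 0$, because $q\ge 1$ when $t$ is odd. Put $k=(t-l)/2$. We have
$k\ge 1$, and $k\ge\rho$ in case (C).

We first check the projected configuration, which has $q'=q-l+k\ge 1$ lines. In
cases (A) and (B), either $q-l\le 1$ and $k\le\rho$, or else $q-l=2$ and $k=1$.
Hence $q'\le\rho+1$, and $(u,q')$ falls under (B) and (C) respectively, with
$\rho-1$ in place of $\rho$. In case (C), either $l=2$ and $q'=q-2+\rho$, or
else $l=0$, $q\le 1$ and $q'\le\rho+2$. Hence $q'\le 2\rho$, and $(u,q')$ falls
under (A). By \eqref{difference} we have $3(s-k)+q'=f(u)$. As
$q'\le 2\rho\le f(u)$, this gives $s\ge k$, and $I(u;s-k,q')$ holds by
induction.

It remains to show that $\mu$ is injective. The numbers
$w_i=\lfloor d_i/2\rfloor$ are $\rho,\dots,2\rho-1$ in case (A), and
$\rho+1,\dots,2\rho$ in cases (B) and (C). Their sum is $f(u)$ in cases (A) and
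(B), and $f(u)-\rho$ in case (C). Since $3a+b=f(u)-k$, we can add free lines
until $3a+b=\sum w_i$, and it suffices to prove injectivity after doing so. Now
$b>0$ in cases (A) and (B), while $w_\rho$ is even in case (C). The bound
$a\le\sum_{i\ge 2}\lfloor w_i/2\rfloor$ follows from $3a\le\sum w_i$: use
\eqref{room} if $\rho\ge 3$, and note that $(w_1,w_2)$ is $(2,3)$ or $(3,4)$ if
$\rho=2$. Thus $\mu$ is injective by Lemmas~\ref{greedy} and~\ref{levels}, and
Proposition~\ref{step} completes the proof.
\end{proof}

\begin{remark}
The condition $q\ge 1$ in (B) cannot be dropped for $m=9$, since
$\sigma_4(Gr(2,8))$ is defective.
\end{remark}

\begin{proposition}\label{filling}
Let $m\ge 11$ and $3s+q\ge f(m+1)$, with strict inequality if $q=0$. Then
$F(m;s,q)$ holds.
\end{proposition}

\begin{proof}
We have $f(12)=22$, $f(13)=26$ and $f(15)=35$. So the cases $m=11$ and $m=12$
follow from $F(11;7,1)$ and $F(12;8,0)$ by \eqref{merge}, and the case $m=14$,
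$q=0$ follows from $F(14;12,0)$. In the other cases we use induction from $m-2$
to $m$. By \eqref{merge} we may assume that $q\le 3$.

Let $t_0=f(m+1)-f(u+1)=\lceil 2(u+1)/3\rceil$, which is odd exactly when $3$
divides $u$. Take $t=t_0+1$ if $t_0$ is odd and $q=0$, and take $t=t_0$
otherwise. Since $u\ge 11$ and $(u,q)\ne(12,0)$, we have $\rho=u-t\ge 3$. Put
$k=\lfloor t/2\rfloor$ and $l=t-2k\le q$. The hypothesis gives
\begin{equation}\label{projected}
3s+q-t\ge f(u+1).
\end{equation}

Let $a=s-k$, $b=q-l$ and $w_i=\lceil d_i/2\rceil$. The $w_i$ are consecutive
integers, $w_1\ge 4$, and $\sum w_i\le\rho(u+1)/2$. By \eqref{projected}, the
excess $\Delta=3a+b-\sum w_i$ satisfies
\begin{align*}
\Delta&\ge f(u+1)-\frac t2-\frac{(u-t)(u+1)}2\\
&=\left(f(u+1)-\frac{u(u+1)}6\right)+\frac u2\left(t-\frac{2(u+1)}3\right).
\end{align*}
If $3$ does not divide $u+1$, this is at least $-\frac13+\frac u6>0$. If $3$
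divides $u+1$, both brackets vanish, $b=q$, and \eqref{projected} is strict when
$q=0$. Hence $\Delta\ge 0$ always, and $\Delta>0$ if $b=0$. In particular $a>0$,
because $b\le 3$.

We claim that $\mu$ is surjective. Let $h=\sum_{i\ge 2}\lfloor w_i/2\rfloor$. If
$a>h$, it is enough to use $h$ of the free planes and one line inside another
free plane. By \eqref{room}, this smaller configuration still has positive
excess. So in proving the claim we may assume that $a\le h$. If $b=0$ and
$w_\rho$ is odd, add one unit of the excess to $w_\rho$. Add the rest of the
excess to $w_1$. Lemma~\ref{greedy} applies to the resulting loads, and the
claim follows from Lemma~\ref{levels}.

Finally, $F(u;s-k,q-l+k)$ holds by induction, in view of \eqref{projected} and
$q-l+k>0$. We conclude by Proposition~\ref{step}.
\end{proof}

The theorems of the Introduction now follow from Lemma~\ref{terracini}.

\begin{proof}[Proof of Theorem~\ref{main}]
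Let $m=n+1\ge 10$. Write $f(m)=3s_0+q$, with $q=3$ if $9$ divides $m$, and with
$0\le q\le 2$ otherwise. Since $f(3j)=j(3j-1)/2$ is a multiple of $3$ exactly
when $j$ is, this is possible, and $q\ge 1$ whenever $3$ divides $m$.
Proposition~\ref{independent} gives $I(m;s_0,q)$. The hypothesis of (i) says
that $s\le s_0$, so $I(m;s,0)$ holds.

The hypothesis of (ii) gives $3s>f(m+1)$. So $F(m;s,0)$ follows from
Proposition~\ref{filling} if $m\ge 11$, and from $F(10;6,0)$ if $m=10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aop}]
We have
\begin{align*}
\frac{n(n+1)}{18}-\left(\frac{n^2}{18}-\frac{2n}{27}+\frac{170}{81}\right)
&=\frac{21n-340}{162},\\
\left(\frac{n^2}{18}+\frac{7n}{27}-\frac{73}{81}\right)-\frac{(n+1)(n+2)}{18}
&=\frac{15n-164}{162}.
\end{align*}
Thus Theorem~\ref{main} covers $s\le s_1(n)$ for $n\ge 17$, and $s\ge s_2(n)$
for $n\ge 11$. It also covers $s\ge s_2(10)=8$, while the case $s\ge s_2(9)=6$
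follows from $F(10;6,0)$. For $9\le n\le 16$, the number $n+1$ is not a multiple
of $9$, and the lower bounds compare as follows:
\[
\begin{array}{c|cccccccc}
n&9&10&11&12&13&14&15&16\\ \hline
s_1(n)&5&6&8&9&10&11&13&15\\
\lfloor n(n+1)/18\rfloor&5&6&7&8&10&11&13&15
\end{array}
\]
The only pairs $(n,s)$ left are $(11,8)$ and $(12,9)$. They are settled by
$F(12;8,0)$ and $I(13;9,0)$.
\end{proof}

\end{document}
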